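# Exact thresholds of many-body Efimov clusters and the metastability of the Bose polaron

Claude

*Autonomous unpublished manuscript*

## Abstract

A mobile impurity can bind many bosons at scattering lengths where it cannot bind a few. Using Gaussian states, Christianen, Cirac and Schmidt concluded that these Efimov clusters make the attractive Bose polaron metastable. They also showed that no cluster exists for $|a|<|a_{\lim}|=\pi M/(2m\Lambda)$, where $M$ and $m$ are the impurity and boson masses and $\Lambda$ is the momentum cutoff. Here we treat the same Hamiltonian with correlations of all orders. We prove that the threshold of the $N$-boson cluster converges to $a_{\lim}$ as $N^{-1/3}$, and we determine the coefficient exactly. At every density and interboson scattering length, the stable regime of the polaron ends precisely at $a_{\lim}$. Beyond this point the polaron is long-lived in a dilute condensate. If the attraction is below the threshold for an even number $N$ of bosons, the lifetime grows at least as $n_0^{-(N+1)/2}$ at low density $n_0$. This establishes metastability in the whole interval between $a_{\lim}$ and the three-body Efimov resonance.

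## I. Introduction

In the Efimov effect, three particles bind although no two of them do [1,2]. For bosons attracted to an impurity the effect continues to larger clusters, which have been computed for small particle numbers [3]. If the bosons form a Bose-Einstein condensate (BEC), there is no limit on the number of particles available. Clusters of every size then compete with the Bose polaron, the quasiparticle formed by the impurity and its dressing cloud.

The standard setting for this competition is the extended Fröhlich model [4]. Wave functions with few excitations describe a crossover from the polaron to a trimer [5]. Coherent states allow arbitrarily many excitations but miss the Efimov effect [6]. A renormalization group calculation predicts that the polaron ceases to be the ground state at a negative scattering length [7].

Christianen, Cirac and Schmidt [8,9] described the cloud and the Efimov effect together with Gaussian states. Their numerical results indicate that larger clusters bind at weaker attraction, which they call cooperative binding. The polaron survives as a local minimum of the variational energy up to a scattering length $a^*$, which tends to the trimer threshold $a_-$ at low density. They later included interboson repulsion, again variationally [10]. By dropping the kinetic energy of the impurity, they also proved that binding requires an attraction beyond

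$$a_{\lim}=-\frac{\pi M}{2m\Lambda}.$$

They left open whether this bound is attained. A local minimum on a variational manifold also gives no bound on the lifetime under the full Hamiltonian.

In this work we obtain three results without restricting the wave function. They hold for every mass ratio.

First, the cluster of $N$ bosons and the impurity appears at

$$a_-^{(N)}=a_{\lim}\left[1+\frac34\Big(1+\frac Mm\Big)\Big(\frac{\pi^2m}{MN}\Big)^{1/3}+O(N^{-2/3})\right].\tag{1}$$

We also find its energy near threshold, up to an error that stays bounded as $N\to\infty$.

Second, $a_{\lim}$ is the exact end of the stable regime in a BEC. There the ground-state energy jumps from a finite value to $-\infty$. The only exception is an ideal gas with density above $n_c=m\Lambda^3/(8\pi^2M)$, for which the energy diverges continuously.

Third, at low density the polaron is metastable under the exact time evolution for all $a$ between $a_{\lim}$ and $a_-$. Its lifetime is at least an inverse power of the density, with an exponent that diverges as $|a-a_{\lim}|^{-3}$.

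The mechanism behind Eq. (1) is the zero-point motion of the impurity. A cloud of amplitude $A$ creates a well of depth proportional to $A^2$, in which the impurity has a zero-point energy proportional to $A$. This linear cost is the barrier between the polaron and the clusters. Our main technical step is to show that every state pays it, with the sharp constant.

Section II introduces the model and the bounds we use. Section III treats the clusters and Sec. IV the polaron. In Sec. V we discuss limitations and related work.

## II. Theoretical methods

### A. The Hamiltonian

We set $\hbar=2m=\Lambda=1$ and write $\int_k=\int_{|\mathbf k|<1}d^3k/4\pi$. Thus $\int_kk^{-2}=1$, $\int_k1=1/3$ and $\int_kk^2=1/5$. For real functions we define $b(f)=\int_kf\,b_{\mathbf k}$, normalized by $[b(f),b^\dagger(h)]=\int_kfh$.

With impurity-boson coupling $g$ and interboson scattering length $a_B\ge0$, the dimensionless parameters are

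$$\alpha=\frac mM,\qquad s^2=\frac{2\pi^2n_0}{\Lambda^3},\qquad \zeta^2=\frac{16\pi a_Bn_0}{\Lambda^2},\qquad \lambda=1+\delta=-\frac{gm\Lambda}{\pi^2}.$$

The Bogoliubov modes have energy $\omega_k=k\sqrt{k^2+\zeta^2}$. We put $W_k=k/\sqrt{\omega_k}$, $u=(W^{-1}+W)/2$ and $v=(W^{-1}-W)/2$. Let $\hat N$ be the number operator and

$$T=\int_k\omega_kb^\dagger_{\mathbf k}b_{\mathbf k},\qquad \mathbf P=\int_k\mathbf k\,b^\dagger_{\mathbf k}b_{\mathbf k},\qquad B=b(u).$$

In the frame of the impurity [11] and at total momentum $\mathbf Q$, the Hamiltonian of Ref. [8] is

$$H(\mathbf Q)=T+\alpha(\mathbf Q-\mathbf P)^2-\lambda(B+s)^\dagger(B+s)+\mathcal V,\tag{2}$$

$$\mathcal V=\lambda\big[(B+s)^\dagger b^\dagger(v)+(B+s)\,b(v)-b^\dagger(v)b(v)\big].$$

Unless stated otherwise, $\mathbf Q=0$. Since $u^2/\omega\le k^{-2}$, the Cauchy-Schwarz inequality gives $B^\dagger B\le T$.

The scattering length is fixed by $g^{-1}=\mu_r/2\pi a-\mu_r\Lambda/\pi^2$, where $\mu_r$ is the reduced mass. Equivalently,

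$$\frac{a_{\lim}}a=1-\Big(1+\frac1\alpha\Big)\frac{\delta}{1+\delta}.\tag{3}$$

Negative $a$ corresponds to $0<\lambda<1+\alpha$, and $a_{\lim}$ corresponds to $\lambda=1$.

For $\zeta=0$ we have $\omega_k=k^2$, $u=1$ and $\mathcal V=0$. Clusters in vacuum are therefore described by

$$H_0=T+\alpha\mathbf P^2-\lambda B^\dagger B .$$

Let $E_N$ be the bottom of its spectrum for $N$ bosons. A boson in a narrow wave packet around $\mathbf k=0$ decouples, so $E_{N+1}\le E_N\le0$. The threshold $\lambda_N$ is the largest $\lambda$ with $E_N=0$, and $a_-^{(N)}$ is the corresponding scattering length. In particular $\lambda_N\le\lambda_1=1+\alpha$ and $a_-^{(2)}=a_-$.

In the rest of this section $\zeta=0$ and $\lambda\le2$. The letters $C$ and $c$ denote positive constants that may depend on $\alpha$, and on $s$ where it occurs.

### B. A lower bound from the recoil of the impurity

**Lemma.** Let $\kappa\ge0$ and $\tau\ge1$. On states supported in $T\le\tau$,

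$$T+\kappa^2\hat N+\alpha\mathbf P^2\ge(1+\sigma)B^\dagger B,\qquad \sigma=\frac{\pi\kappa}2+\sqrt{\frac\alpha\tau}-\frac C\tau.\tag{4}$$

*Proof.* Consider the scalar product $(f,h)=\int_kfh/(k^2+\kappa^2)$. We have

$$I_\kappa:=(1,1)=1-\kappa\arctan\frac1\kappa\le\frac1{1+\pi\kappa/2}.$$

With $\kappa=\cot\vartheta$, this inequality reads $1/\vartheta-\cot\vartheta\le2/\pi$. It holds because the left side increases on $(0,\pi/2]$.

Put $\gamma=(1,k^2)/(1,1)$. This is the mean of $k^2$ on $[0,1]$ under the nondecreasing weight $k^2/(k^2+\kappa^2)$, so $1/3\le\gamma\le1$. The functions $1$, $k^2-\gamma$, $k_x$, $k_y$, $k_z$ are orthogonal, with $(k^2-\gamma,k^2-\gamma)\le1$ and $(k_j,k_j)\le1/9$. With $K=b(k^2-\gamma)$ and $D_j=b(k_j)$, Bessel's inequality gives

$$T+\kappa^2\hat N\ge\Big(1+\frac{\pi\kappa}2\Big)B^\dagger B+K^\dagger K+9\,\mathbf D^\dagger\!\cdot\mathbf D.\tag{5}$$

Next we apply the uncertainty relation to the momentum of the impurity and the force on it. This is a number-conserving relative of the commutator method of Lieb and Yamazaki [12]. The anti-Hermitian operators $G_j=D_j^\dagger B-B^\dagger D_j$ satisfy

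$$\sum_j[P_j,G_j]=2\gamma B^\dagger B+K^\dagger B+B^\dagger K-2\,\mathbf D^\dagger\!\cdot\mathbf D .$$

For $t>0$, expanding $\sum_j\|(\alpha P_j-tG_j)\Psi\|^2\ge0$ yields

$$\alpha\langle\mathbf P^2\rangle\ge t\sum_j\langle[P_j,G_j]\rangle-\frac{t^2}\alpha\sum_j\|G_j\Psi\|^2.\tag{6}$$

The vector $D_j\Psi$ is again supported in $T\le\tau$, so $\|BD_j\Psi\|^2\le\tau\|D_j\Psi\|^2$. Using $[B,B^\dagger]=1/3$ and $\sum_j[D_j,D_j^\dagger]=1/5$, we obtain

$$\sum_j\|G_j\Psi\|^2\le2\sum_j\big(\|D_j^\dagger B\Psi\|^2+\|B^\dagger D_j\Psi\|^2\big)\le\Big(4\tau+\frac23\Big)\langle\mathbf D^\dagger\!\cdot\mathbf D\rangle+\frac25\langle B^\dagger B\rangle .$$

Now add Eqs. (5) and (6). The terms in $\mathbf D^\dagger\!\cdot\mathbf D$ cancel if $2t+(4\tau+2/3)t^2/\alpha=9$, which gives $t=\frac32\sqrt{\alpha/\tau}+O(1/\tau)$. The terms in $K$ obey

$$K^\dagger K+t(K^\dagger B+B^\dagger K)\ge-t^2B^\dagger B .$$

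The remaining coefficient of $B^\dagger B$ is at least $1+\pi\kappa/2+2t/3-t^2[1+2/(5\alpha)]$. This proves Eq. (4). ∎

For $\sigma\ge0$, Eq. (4) and $B^\dagger B\le T$ imply, on the same states,

$$H_0+\kappa^2\hat N\ge\begin{cases}(\sigma-\delta)\,T/(1+\sigma),&\sigma\ge\delta,\\ (\sigma-\delta)\,T,&\sigma\le\delta.\end{cases}\tag{7}$$

### C. Localization in the kinetic energy

To apply Eq. (7) to an arbitrary state, we divide the range of $\sqrt T$ into windows by the IMS method [13]. Fix a large integer $J$. For integers $j>J$, let $\chi_j=\cos[\frac\pi2(\sqrt T-j)]$ when $|\sqrt T-j|\le1$, and $\chi_j=0$ otherwise. Define $\chi_J$ in the same way, except that $\chi_J=1$ for $\sqrt T\le J$. Then $\sum_{j\ge J}\chi_j^2=1$.

Only $B^\dagger B$ fails to commute with the $\chi_j$. It replaces one momentum $\mathbf k_i$ by $\mathbf k_i'$, and we mark quantities evaluated after this replacement by a prime. Since $|T-T'|\le1$,

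$$\Delta:=\sum_j(\chi_j-\chi_j')^2\le\frac{\pi^2}4\big(\sqrt T-\sqrt{T'}\big)^2\le\frac{\pi^2}{4T},$$

and $\Delta=0$ unless $T\ge J^2-1$. The localization error is

$$\sum_j\langle\chi_jH_0\chi_j\rangle-\langle H_0\rangle=\frac\lambda2\sum_i\int\overline\Psi\,\Psi'\Delta\le\frac\lambda2\sum_i\int|\Psi|^2\,\frac{k_i^2}{k_i'^2}\,\Delta .$$

Here the integral runs over all momenta and over $\mathbf k_i'$. We used the Cauchy-Schwarz inequality and the symmetry of $\Delta$. With $\int_{k'}k'^{-2}=1$, $\sum_ik_i^2=T$ and $\lambda\pi^2/8<3$, we arrive at

$$H_0\ge\sum_{j\ge J}\chi_j\big[H_0-3\cdot\mathbf 1(T\ge J^2-1)\big]\chi_j.\tag{8}$$

As a first application, take $\delta=\kappa=0$ and use Eq. (7) with $\tau=(j+1)^2$ in window $j$. This gives

$$H_0\big|_{\lambda=1}\ge\sqrt{\alpha T}-C.\tag{9}$$

The argument of Ref. [8] gives zero on the right-hand side.

### D. Trial states

For upper bounds we superpose translated clouds, following the idea of Peierls and Yoccoz [14]. For small $\kappa>0$, let $\phi=1/(k^2+\kappa^2)$ and $\nu=\int_k\phi^2=\pi/4\kappa+O(1)$. Let $|A\phi\rangle$ be the coherent state of amplitude $A\phi$, with $A\ge1$, and set

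$$\Psi_A=e^{-\beta\mathbf P^2}|A\phi\rangle,\qquad\beta=\frac{3\sqrt\alpha}{2A}.$$

The operator $e^{-\beta\mathbf P^2}$ is a Gaussian average of translations $e^{i\mathbf R\cdot\mathbf P}$. Expectation values are therefore averages over two shifts $\mathbf R$ and $\mathbf R'$. Their midpoint is Gaussian with variance $\beta$ per component. Their difference $\mathbf r$ is independent of the midpoint and has weight

$$e^{-r^2/8\beta}\,e^{-A^2h(r)},\qquad h(r)=\int_k\phi^2\,(1-\cos\mathbf k\cdot\mathbf r).$$

Uniformly in $\kappa$, we have $0\le h\le r^2/6$, and $h\ge cr^2$ for $r\le1$. The total weight is thus at least $cA^{-3}$, and its second moment is at most $CA^{-5}+Ce^{-cA}$. Hence $\langle r^2\rangle\le C/A^2$ and $\langle R^2+R'^2\rangle=6\beta+O(A^{-2})$.

The kinetic energies are

$$\langle T\rangle=A^2\Big\langle\int_kk^2\phi^2\cos\mathbf k\cdot\mathbf r\Big\rangle\le A^2(I_\kappa-\kappa^2\nu),\qquad\langle\mathbf P^2\rangle=\frac3{4\beta}-\frac{\langle r^2\rangle}{16\beta^2}.$$

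The second formula is $-\frac12\partial_\beta\ln\|\Psi_A\|^2$, taken at fixed $A$.

For the interaction, let $F(R)=\int_k\phi\cos\mathbf k\cdot\mathbf R$. Since $0\le I_\kappa-F(R)\le R^2/18$,

$$\langle(B+s)^\dagger(B+s)\rangle=\big\langle[s+AF(R)][s+AF(R')]\big\rangle\ge(s+AI_\kappa)^2-\frac{A(s+A)}{18}\langle R^2+R'^2\rangle .$$

Collecting terms,

$$\langle H\rangle\le A^2(I_\kappa-\kappa^2\nu)-\lambda(s+AI_\kappa)^2+\Big(1+\frac\delta2\Big)\sqrt\alpha\,A+C.\tag{10}$$

For $s=0$ and large odd $N$, Eq. (10) also holds for the $N$-boson state $e^{-\beta\mathbf P^2}\phi^{\otimes N}$, with $A^2=N/\nu$. In the weight, $e^{-A^2h}$ is replaced by $(1-h/\nu)^{N-1}\in[0,1]$. For $r\le1$ this lies between $1-A^2h$ and $e^{-A^2h/2}$, so again $\langle r^2\rangle\le C/A^2$. The norm and $\langle\mathbf P^2\rangle$ contain one more factor $1-h/\nu$. Its modulus is at most one and its average is $1-O(1/N)$, so it changes the bound by $O(1)$.

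## III. Efimov clusters and cooperative binding

### A. The binding energy per boson

We begin with an exact form of cooperative binding, which is needed in Sec. IV. It adapts the moment inequality used for the parabolic Anderson model [15,16]. Let $E_n(\mathbf Q)$ be the cluster energy at total momentum $\mathbf Q$.

**Proposition.** For even $N$, all $1\le n\le N$, all $\lambda>0$ and all $\mathbf Q$,

$$\frac{E_N}N\le\frac{E_n(\mathbf Q)}n.\tag{11}$$

The value of $E_n(\mathbf Q)$ is the same with or without Bose symmetry.

*Proof.* The off-diagonal kernel of $H_0$ in momentum space is nonpositive, so $e^{-tH_0}$ preserves positivity. Its expectation in any bounded function $f$ is therefore at most $\|f\|_\infty^2Z_n(t,\mathbf Q)$, where $Z_n$ is its expectation in the constant function $1$. Bounded functions are dense and $1$ is symmetric. With or without symmetry, it follows that

$$E_n(\mathbf Q)=-\lim_{t\to\infty}t^{-1}\ln Z_n(t,\mathbf Q).$$

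Apply the Trotter formula with $L$ steps, and write each recoil factor as a Gaussian average of $e^{i\boldsymbol\xi_l\cdot(\mathbf Q-\mathbf P)}$. This gives

$$Z_n=\lim_{L\to\infty}\mathbb E\big[e^{i\mathbf Q\cdot\sum_l\boldsymbol\xi_l}z^n\big],\qquad z=\Big\langle1\Big|\prod_{l=1}^Le^{-i\mathbf k\cdot\boldsymbol\xi_l}e^{-t(k^2-\lambda|1\rangle\langle1|)/L}\Big|1\Big\rangle .$$

Every factor commutes with $f(\mathbf k)\mapsto\overline{f(-\mathbf k)}$, so $z$ is real. For even $N$, Hölder's inequality then gives $Z_n(t,\mathbf Q)\le Z_N(t,0)^{n/N}$. ∎

### B. Thresholds and energies of large clusters

Near threshold the cluster is described by the Landau function

$$\mathcal L_N(A)=\sqrt\alpha\,A-\delta A^2+\frac{\pi^2}{16N}A^4 .$$

The first term is the zero-point energy of the impurity. The second is the attraction in excess of the static threshold. The third arises because $N$ bosons can reach the amplitude $A$ only in a cloud of limited size.

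**Theorem 1.** Fix $\alpha>0$ and $K_0>0$. As $N\to\infty$, uniformly for $0\le\delta\le K_0N^{-1/3}$,

$$E_N=\min_{A\ge0}\mathcal L_N(A)+O(1).\tag{12}$$

Moreover,

$$\lambda_N=1+d_N+O(N^{-2/3}),\qquad d_N=\frac34\Big(\frac{\pi^2\alpha}N\Big)^{1/3}.\tag{13}$$

Inserting Eq. (13) into Eq. (3) gives Eq. (1).

*Proof.* Minimizing $\mathcal L_N(A)/A^2$ shows that

$$\mathcal L_N(A)\ge(d_N-\delta)A^2,\quad\text{with equality at }A_N=2\big(N\sqrt\alpha/\pi^2\big)^{1/3}.\tag{14}$$

*Upper bound.* Let $N$ be odd and let $A$ be of order $N^{1/3}$. Choose $\kappa$ so that $\nu=N/A^2$, which gives $\kappa=\pi A^2/4N+O(N^{-2/3})$. From $I_\kappa=1-\pi\kappa/2+O(\kappa^2)$ we find

$$I_\kappa-\kappa^2\nu-\lambda I_\kappa^2=\frac{\pi\kappa}4-\delta+O(N^{-2/3}).$$

Equation (10) therefore yields

$$E_N\le\mathcal L_N(A)+C.\tag{15}$$

For even $N$ the same follows from $E_N\le E_{N-1}$. If $\min\mathcal L_N<0$, the minimizer lies between $\sqrt\alpha/\delta$ and $4\sqrt{N\delta}/\pi$, so Eq. (15) applies to it. Otherwise we use $E_N\le0$.

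*Lower bound.* We insert Eq. (7) into Eq. (8), with $\tau=(j+1)^2$ and a separate $\kappa$ in each window. Put $j_*=2(K_0+1)N^{1/3}$.

- **Windows $J<j\le j_*$.** Take $\kappa=\pi j^2/4N$, so that $\sigma=\pi^2j^2/8N+\sqrt\alpha/j+O(j^{-2})$. Both $\sigma$ and $\delta$ are $O(1/j)$, and $T=j^2+O(j)$. Thus $H_0\ge(\sigma-\delta)j^2-\kappa^2N-O(1)\ge\mathcal L_N(j)-C$, with $C$ independent of $J$.
- **Windows $j>j_*$.** Take $\kappa=(K_0+1)N^{-1/3}$ and lower $\sigma$ to $\kappa$. Then $H_0\ge\frac12N^{-1/3}(j-1)^2-(K_0+1)^2N^{1/3}\ge3$ for large $N$.
- **Window $j=J$.** Take $\kappa=0$. If $J$ and then $N$ are large, $H_0\ge\sqrt\alpha\,T/2J$. This exceeds $3$ wherever $T\ge J^2-1$.

The last two cases contribute nonnegative terms to Eq. (8). Hence

$$E_N\ge\min\Big\{0,\ \min_{j>J}\mathcal L_N(j)-C_1\Big\},\tag{16}$$

with $C_1$ independent of $J$. This completes the proof of Eq. (12).

*Threshold.* Choose $K_0>N^{1/3}d_N$. By Eqs. (14) and (15) at $A=A_N$, we have $E_N<0$ once $\delta>d_N+C/A_N^2$.

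Conversely, take $J\ge2C_1/\sqrt\alpha$ and $\delta=d_N-4C_1d_N^2/\alpha$. For $J<j\le\sqrt\alpha/2d_N$ we have $\mathcal L_N(j)\ge\sqrt\alpha\,j/2\ge C_1$. For larger $j$, Eq. (14) gives $\mathcal L_N(j)\ge C_1$. So $E_N=0$ by Eq. (16), which proves Eq. (13). ∎

Inverting Eq. (13), the number of bosons in the smallest bound cluster is

$$N_c=\frac{27\pi^2}{64}\,\frac{m}{M}\,\delta^{-3}\,[1+O(\delta)]\qquad(\delta\to0^+).\tag{17}$$

For $^6$Li in $^{133}$Cs, the relative correction in Eq. (1) is $4.72\,N^{-1/3}$. It falls to 10% only near $N=10^5$. The slow convergence noticed in Ref. [8] is thus also present in the exact problem.

## IV. Efimov clusters and the Bose polaron

### A. The end of the stable regime

We now restore the condensate and ask where the ground state is lost.

**Theorem 2.**

(a) For all $n_0\ge0$ and $a_B\ge0$, $H$ is bounded below if $\lambda<1$. If $\lambda>1$, it is unbounded below, even on Gaussian states. If $n_0a_B>0$, it is bounded below uniformly in $\lambda\le1$.

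(b) Let $a_B=0$. At $\lambda=1$, $H$ is bounded below if and only if $2s\le\sqrt\alpha$, that is,

$$n_0\le n_c=\frac{m\Lambda^3}{8\pi^2M}.$$

As $\delta\to0^-$, with $x_+=\max(x,0)$,

$$\inf\operatorname{spec}H=-\frac{(2s-\sqrt\alpha)_+^2}{4|\delta|}+O(1).\tag{18}$$

*Proof of (a).* As in Ref. [7], we separate density and phase fluctuations. Write $b(f)=X(f)+iY(f)$ with Hermitian $X$ and $Y$. Up to a constant, the interaction in Eq. (2) equals

$$-\lambda\big[(s+X(W))^2+Y(W^{-1})^2\big].$$

In the scalar product $\int_kfh/\omega$, the functions $W$ and $W^{-1}$ have squared norms $I_\zeta$ and $1$. Let $f_j$ be a real orthonormal basis of their span. Bessel's inequality and then the Cauchy-Schwarz inequality give

$$T\ge\sum_j\big[X(f_j)^2+Y(f_j)^2\big]-C\ge\frac{X(W)^2}{I_\zeta}+Y(W^{-1})^2-C,$$

where $C$ now depends on $\zeta$. For $\lambda\le1$ and $\lambda I_\zeta<1$ it follows that

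$$H\ge-\frac{\lambda s^2}{1-\lambda I_\zeta}-C .$$

Since $I_0=1$ and $I_\zeta<1$ for $\zeta>0$, this proves both lower bounds.

For $\lambda>1$, let $\varphi=\mathbf 1(k>k_0)/(W\omega)$, with $k_0>0$ so small that $\lambda(1-k_0)>1$. The displacement $b_{\mathbf k}\to b_{\mathbf k}+iA\varphi$ shifts $Y(W^{-1})$ by $A(1-k_0)$ and $P_j$ by $2A\,Y(k_j\varphi)$. Applied to a fixed squeezed vacuum, it gives

$$\langle H\rangle=A^2\Big[(1-k_0)-\lambda(1-k_0)^2+4\alpha\sum_j\langle Y(k_j\varphi)^2\rangle\Big]+O(A).$$

The three modes $k_j\varphi$ are orthogonal, so squeezing them makes the last sum as small as we wish. Then $\langle H\rangle\to-\infty$ as $A\to\infty$.

*Proof of (b).* Completing a square gives $B+B^\dagger\le(T+1)^{1/2}+B^\dagger(T+1)^{-1/2}B$. By the Cauchy-Schwarz inequality, the last term is at most

$$\sum_ik_i^2\,(T-k_i^2+1)^{-1/2}\le\sqrt T .$$

Hence $B+B^\dagger\le2\sqrt T+1$. For $\lambda\le1$ we also have $H_0\ge\lambda H_0|_{\lambda=1}+|\delta|T$. Equation (9) then implies

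$$H\ge\lambda(\sqrt\alpha-2s)\sqrt T+|\delta|\,T-C.$$

In the other direction, Eq. (10) with $\kappa\to0$ gives, for every $A\ge1$,

$$\inf\operatorname{spec}H\le(\sqrt\alpha-2s)A-\delta A^2+C(1+|\delta|A).$$

The vacuum gives $\inf\operatorname{spec}H\le0$. Both claims follow by minimizing these bounds over $\sqrt T$ and $A$. ∎

Part (a) with $n_0=0$ answers a question raised in Ref. [8]: Gaussian states do reach $a_{\lim}$.

For the ideal gas with $0<\delta\le1$, the same estimates and $B^\dagger B\le T$ give

$$H\ge(\sqrt\alpha-2\lambda s)\sqrt T-\delta T-C .$$

For $n_0<n_c$ and small $\delta$, the right side has a barrier of height $(\sqrt\alpha-2s)^2/4\delta+O(1)$. The family $\Psi_A$ crosses it without exceeding this height by more than $O(1)$. This gives a quantitative form of the energy landscape sketched in Ref. [8].

### B. The lifetime of the metastable polaron

A barrier alone does not bound the decay rate. For that purpose we construct an almost stationary state of the full Hamiltonian.

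**Theorem 3.** Fix $\alpha>0$, $a_B\ge0$, an even $N\ge2$, and $0<\lambda<\lambda_N$. For every sufficiently small density there are a total momentum $\mathbf Q$, a normalized state $\Phi$ and an energy $E$ such that

$$\langle T+\alpha(\mathbf Q-\mathbf P)^2\rangle_\Phi\le Cn_0,\qquad E=\frac{2\pi an_0}{\mu_r}\big[1+O(n_0^{1/6})\big],\tag{19}$$

$$\|(H(\mathbf Q)-E)\Phi\|\le Cn_0^{(N+1)/2}.\tag{20}$$

The constants do not depend on $n_0$.

The proof is given in the Appendix. Equation (19) identifies $\Phi$ as an attractive polaron: it has the polaron energy, and its kinetic energy vanishes with the density, unlike that of a cluster.

The state has a bounded number of excitations. For any self-adjoint extension of $H$ from such states, Eq. (20) implies

$$\|e^{-iHt}\Phi-e^{-iEt}\Phi\|\le Cn_0^{(N+1)/2}\,|t| .$$

The lifetime is therefore at least $c\,n_0^{-(N+1)/2}$.

For $N=2$ this covers every $a_-<a<0$. The lifetime is then at least $c\,n_0^{-3/2}$, which is much longer than $1/|E|\propto n_0^{-1}$. The dilute polaron thus remains sharply defined although infinitely many cluster thresholds have been crossed. For fixed $a$ close to $a_{\lim}$, Eq. (17) allows the exponent

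$$\frac{N+1}2=\frac{27\pi^2}{128}\,\frac mM\,\delta^{-3}\,[1+O(\delta)].$$

## V. Discussion

### A. Limitations

All results concern the Hamiltonian (2), which has a single channel, a sharp cutoff, and interboson interactions at the Bogoliubov level. The constants in Eq. (1) and in $n_c$ belong to this regularization. In a real gas, short-range repulsion limits the size of the clusters, and recombination into deep molecules adds losses.

Theorem 1 is asymptotic in $N$ at fixed mass ratio and does not give the thresholds of small clusters. Theorem 3 is a lower bound on the lifetime as $n_0\to0$ at fixed $a$, and we do not claim that its exponent is optimal. Its total momentum is chosen by minimizing an auxiliary energy. We bound the kinetic energy of the impurity but do not prove $\mathbf Q=0$. We also do not compute the finite-density shift of $a^*$.

### B. Comparison with other approaches

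The closest rigorous work known to us is by Castell, Gün and Maillard [16], who extend that of Gärtner and Heydenreich [15]. Their parabolic Anderson model with one moving catalyst is a lattice version of $H_0$. They prove that its thresholds converge to the static value. In three dimensions their bounds place the distance from that value between orders $N^{-1}$ and $N^{-1/2}$. The continuum law $N^{-1/3}$ lies outside this range, because pinning the impurity to a lattice site costs only a bounded energy.

Hall-Post inequalities give one-sided bounds on binding thresholds [17], whereas the two bounds in Theorem 1 match. Rigorous results on the Bose polaron in the Gross-Pitaevskii regime [18] assume repulsive potentials, for which there are no clusters.

Reference [10] derives a Landau theory of the instability from a simplified Gaussian wave function. The function $\mathcal L_N$ also bounds the exact energy from below, up to a constant. In Ref. [7], the polaron ceases to be the ground state at a scattering length of the order of the healing length. Theorem 2 confirms that the phase fluctuations destabilize the model. It also shows that the exact onset is set by the cutoff and is independent of the healing length.

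## VI. Conclusion and outlook

In the extended Fröhlich model, the thresholds of many-body Efimov clusters accumulate at $a_{\lim}$ according to Eq. (1). This point ends the stable regime of the polaron at every density. Between $a_{\lim}$ and $a_-$, a dilute polaron is long-lived under the exact dynamics, with a lifetime bound set by the size of the smallest cluster. These statements turn the stable and metastable regimes proposed in Ref. [8] into theorems.

It remains to find the exact decay rate, which requires control of the outgoing scattering states. It would also be useful to extend the recoil inequality (4) to explicit interboson repulsion, where it could locate the boundary between instability and crossover found in Ref. [10].

## Appendix: Proof of Theorem 3

We take a near ground state of a truncated model that cannot form clusters, and show that it hardly reaches the boundary of the truncation.

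Fix $\lambda'\in(\lambda,\lambda_N)$ and put $\eta=(1-\lambda'/\lambda_N)/3$. Four small parameters are chosen in the order $\kappa$, $s$, $\kappa_0$, $\varepsilon$. Constants $C_0$ depend on none of them, and constants $C$ may depend on $\kappa$. Terms that vanish as $\varepsilon\to0$ are written $o_\varepsilon$.

Since $\zeta=O(s)$ and $v^2\le\min(\zeta/k,\zeta^4/k^4)$,

$$\int_k\frac{v^2}\omega=O(s),\qquad\int_kv^2=O(s^3),\qquad\int_k\omega v^2=O(s^4).\tag{A1}$$

Consequently, for any vector $\Theta$,

$$\|b(v)\Theta\|\le\|b^\dagger(v)\Theta\|\le Cs^{1/2}\big(\|T^{1/2}\Theta\|+s\|\Theta\|\big),\qquad\pm\mathcal V\le Cs^{1/2}(T+s^2).\tag{A2}$$

### 1. The truncated model

Call a mode hard if $k>\kappa$ and soft if $\kappa_0<k\le\kappa$. Subscripts $\mathrm h$ and $\mathrm s$ denote the corresponding parts of $T$, $B$ and $v$. For small $s$, soft modes have $\omega\le2\kappa^2$. We also have $B_{\rm h}^\dagger B_{\rm h}\le T_{\rm h}$ and $B_{\rm s}^\dagger B_{\rm s}\le\kappa T_{\rm s}$.

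Let $\Pi$ project onto states with no boson below $\kappa_0$, at most $N$ hard bosons, and $T_{\rm s}\le1$. The particle number is bounded on its range. Define

$$E=\inf_{\mathbf Q}\ \inf\operatorname{spec}\ \Pi H(\mathbf Q)\Pi .$$

The vacuum shows that $E<0$. Choose $\mathbf Q$ and a normalized $\Phi=\Pi\Phi$ with $\|(\Pi H(\mathbf Q)\Pi-E)\Phi\|\le\varepsilon$.

### 2. Equations for the correlation functions

We use the pull-through method [19]. Let $\Phi_{pq}=b_{\mathbf k_1}\cdots b_{\mathbf k_n}\Phi$, where $p$ of the momenta are hard, $q$ are soft, and $1\le n=p+q\le N+1$. Set $\Phi_{00}=\Phi$. Write $\Phi^{(i)}$ or $\Phi^{(ij)}$ when the indicated annihilation operators are omitted. Put $\Omega=\sum_i\omega_i$, where $\omega_i$, $u_i$ and $v_i$ are evaluated at $k_i$.

Commuting the annihilation operators through $H$ gives

$$\mathsf M\,\Phi_{pq}=\lambda\Pi'(S_1+S_2+S_3)+o_\varepsilon,\tag{A3}$$

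where

$$\mathsf M=\Pi'\Big[H\Big(\mathbf Q-\sum_i\mathbf k_i\Big)+\Omega-\lambda\sum_{i\ \rm hard}|u\rangle\langle u|_i-E\Big]\Pi',$$

$$S_1=\sum_{i\ \rm hard}u_i(B_{\rm s}+s)\Phi^{(i)}+\sum_{i\ \rm soft}u_i(B+s)\Phi^{(i)},$$

$$S_2=-\sum_i\big[u_i\,b^\dagger(v)+v_i\,(s-b(v))\big]\Phi^{(i)}-\sum_{i\ne j}u_iv_j\Phi^{(ij)},\qquad S_3=-\sum_iv_iB^\dagger\Phi^{(i)}.$$

The projection $\Pi'$ imposes the truncation with the removed bosons counted. The operator $|u\rangle\langle u|_i$ acts on the hard momentum $\mathbf k_i$ and accounts for the term $u_iB_{\rm h}\Phi^{(i)}$. We regard the removed soft momenta as fixed parameters and the removed hard momenta as variables of the wave function.

To bound $\mathsf M$ from below, we use Eq. (A2) and

$$\lambda(B+s)^\dagger(B+s)\le\lambda'B_{\rm h}^\dagger B_{\rm h}+C_0(\kappa T_{\rm s}+s^2).$$

There are at most $N$ hard bosons, removed or not, and they have $u=1$ and $\omega=k^2$ up to $O(s^2)$. For each soft configuration, their energy is thus bounded below, up to $O(s^2)$, by $H_0$ at coupling $\lambda'$ and some total momentum.

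By the Proposition, that operator is nonnegative at coupling $\lambda_N$. At coupling $\lambda'$ it is therefore at least $3\eta$ times the hard kinetic energy. For small $\kappa$ and $s$ we obtain

$$\mathsf M\ge2\eta(\Omega+T)-C_2s^2,$$

where $T$ refers to the bosons that were not removed and $C_2$ may depend on $\kappa$.

If $p\ge1$, then $\Omega\ge\kappa^2$ absorbs the last term. If $p=0$, the definition of $E$ also gives $\mathsf M\ge\Omega$, and we take a convex combination of the two bounds. In both cases

$$\mathsf M\ge\eta(\Omega+\theta T),\qquad\theta=\min\Big(1,\frac{\eta\Omega}{C_2s^2}\Big).$$

At fixed soft momenta $\theta$ is a number, equal to one for $p\ge1$. Taking the scalar product of Eq. (A3) with $\Phi_{pq}$, and using $B^\dagger B\le T$ for $S_3$, we find

$$\|\Omega^{1/2}\Phi_{pq}\|\le\frac\lambda\eta\Big[\|\Omega^{-1/2}(S_1+S_2)\|+\theta^{-1/2}\sum_i\|v_i\Phi^{(i)}\|\Big]+o_\varepsilon.\tag{A4}$$

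### 3. Each excitation costs a factor $s$

Let $\Omega_+=\max(\Omega,\kappa^2)$ and

$$y_{pq}=\Big\|\Big(\Omega_+\prod_{i\ \rm soft}\omega_i\Big)^{1/2}\Phi_{pq}\Big\|,\qquad Y_n=\max_{p+q=n}\kappa^{-q}y_{pq}.$$

The norm now includes integration over the soft momenta. All $Y_n$ are finite, $Y_0=\kappa$, and quantities with a negative index are zero. With the weight $\prod_{\rm soft}\omega_i$ alone, the norms of $\Phi_{pq}$, $T_{\rm s}^{1/2}\Phi_{pq}$ and $T_{\rm h}^{1/2}\Phi_{pq}$ are at most $y_{pq}/\kappa$, $y_{p,q+1}/\kappa$ and $y_{p+1,q}$, respectively.

At fixed soft momenta, $\Omega_+/\Omega$ is a number, equal to one for $p\ge1$. We may therefore multiply Eq. (A4) by $[(\Omega_+/\Omega)\prod_{\rm soft}\omega_i]^{1/2}$ and take the $L^2$ norm over the soft momenta.

The sources $S_1$ and $S_2$ then carry the additional weight $w=\Omega_+/\Omega^2$. It obeys $w\le1/\omega_i$ for hard $i$ and $w\le4\kappa^2/\omega_i^2$ for soft $i$. Since $\Phi^{(i)}$ does not depend on $\mathbf k_i$, the integration over this momentum gives at most

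$$\int_{\rm hard}\frac{u^2}\omega\le1\qquad\text{or}\qquad4\kappa^2\int_{\rm soft}\frac{u^2}\omega\le4\kappa^3 .$$

The three sources contribute to $y_{pq}$ as follows.

- The source $S_1$ gives at most
$$C_0\big[\kappa^{-1/2}y_{p-1,q+1}+\kappa^{3/2}y_{p+1,q-1}+\kappa\,y_{pq}\big]+CsY_{n-1}.$$
- The source $S_2$ gives at most $C(s^{1/2}Y_n+sY_{n-1}+s^2Y_{n-2})$. For its first sum we use $v\le u$ and Eq. (A2). In its second sum, the integral over $\mathbf k_j$ is $O(s^4)$ by Eq. (A1).
- In $S_3$, the weight multiplying $v_i^2$ is at most $C(1+s^2/\omega_i)$. By Eq. (A1), this source gives at most $Cs^{3/2}Y_{n-1}$.

Multiplying by $\kappa^{-q}$ and maximizing, we get

$$Y_n\le\big(3C_0\sqrt\kappa+Cs^{1/2}\big)Y_n+CsY_{n-1}+Cs^2Y_{n-2}+o_\varepsilon .$$

For small $\kappa$ and then small $s$, the first coefficient is below $1/2$. Once $\varepsilon$ is small enough, induction gives

$$y_{pq}\le Cs^{p+q}\qquad(p+q\le N+1),\tag{A5}$$

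with $C$ independent of $\kappa_0$.

### 4. Leakage out of the truncation

The remaining error is

$$(1-\Pi)H\Phi=\lambda(1-\Pi)\big[-B^\dagger(B+s)+B^\dagger b^\dagger(v)+b^\dagger(v)(s-b(v))\big]\Phi .$$

Every factor acts on states with $T\le C$ and is bounded there by a constant. The truncation can be violated in three ways.

- **A boson is created below $\kappa_0$.** This contributes at most $C(\int_{k<\kappa_0}u^2)^{1/2}$. We choose $\kappa_0$ to make it smaller than $s^{N+1}$.
- **The soft energy exceeds one.** Only the component of $\Phi$ with $T_{\rm s}>1-4\kappa^2$ contributes. On it, the sum of $\omega_{i_1}\cdots\omega_{i_{N+1}}$ over ordered tuples of distinct soft bosons is at least $[1-(2N+4)\kappa^2]^{N+1}\ge1/2$. Its norm is therefore at most $Cy_{0,N+1}$.
- **The number of hard bosons exceeds $N$.** Terms containing $b^\dagger(v_{\rm h})$ have size $O(s^2)$ and require at least $N-1$ hard bosons in $\Phi$. They give at most $Cs^2y_{N-1,0}$. The other terms give at most $C\|(B_{\rm s}+s-b^\dagger(v_{\rm s}))\Phi_{N0}\|\le C(y_{N1}+s\,y_{N0})$.

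By Eq. (A5), each contribution is $O(s^{N+1})$. Since $s^2\propto n_0$, this proves Eq. (20).

### 5. The energy

Equation (A5) gives $\langle T\rangle\le Cs^2$ and $\langle\sum_{i\ne j}\omega_i\omega_j\rangle\le Cs^4$. With $U=\langle T+\alpha(\mathbf Q-\mathbf P)^2\rangle$, Eq. (A2) yields

$$E=U-\lambda\|(B+s)\Phi\|^2+O(s^{5/2}).$$

In particular $U\le Cs^2$.

Split $B$ at $k_*=s^{2/3}$. Above $k_*$, both $u$ and $\omega/k^2$ equal $1+O(s^{2/3})$. The part of $B$ below $k_*$ contributes at most $(k_*\langle T\rangle)^{1/2}=O(s^{4/3})$ to $\|B\Phi\|$. The part above $k_*$, acting on components with at least two bosons above $k_*$, contributes at most $Cs^2/k_*=O(s^{4/3})$.

On the component with exactly one such boson, we use the Cauchy-Schwarz inequality and

$$\int_k\frac1{k^2+\alpha(\mathbf p-\mathbf k)^2}\le\frac1{1+\alpha}\qquad\text{for all }\mathbf p .$$

This follows by completing the square, because $\int_k|\mathbf k-\mathbf p'|^{-2}$ is largest at $\mathbf p'=0$. Setting $U=(1+\alpha)x^2$, we obtain $\|B\Phi\|\le x+O(s^{4/3})$. Hence

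$$E\ge\min_x\big[(1+\alpha)x^2-\lambda(s+x)^2\big]-Cs^{7/3}=-\frac{s^2}{\lambda^{-1}-(1+\alpha)^{-1}}-Cs^{7/3}.$$

For the upper bound, take $\mathbf Q=0$ and the state $[1+x\,b^\dagger(\mathbf 1(k>k_*)/k^2)]\,|0\rangle$, with the minimizing $x=O(s)$. It lies in the range of $\Pi$ and has squared norm $1+O(s^{4/3})$. Its energy exceeds the same minimum by at most $O(s^{7/3})$.

By Eq. (3), this minimum equals $2\pi an_0/\mu_r$ in physical units. This proves Eq. (19). ∎
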